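# Matrix normal forms for moduli of one-point extensions and of general presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dönmez and Reineke proved that, for one particular stability condition, the moduli spaces of stable modules over the one-point extension of a quiver by a rigid representation are smooth and irreducible of the expected dimension. We determine their birational type, and that of every irreducible component of the stable moduli space for every other stability condition. Each is birational to a space of tuples of matrices up to simultaneous conjugation, and is rational if the dimension vector is indivisible. We deduce this from a birational classification of arbitrary bimodule problems. That classification also determines the field of rational invariants of every τ-regular component of every finite-dimensional algebra.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic, and modules are finite-dimensional. The *divisibility* of a lattice vector is the gcd of its coordinates. Put
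$$C(h,p)=\mathrm{Mat}_h(k)^p/\!\!/\mathrm{GL}_h,\qquad C_h=C(h,2)\ \ (h\ge2),\qquad C_1=\text{point}.$$
Thus $C(1,p)=\mathbb A^p$. Over $\mathbb C$, the varieties $C(h,p)$ are known to be rational for $h\le4$ and stably rational for $h\mid420$; see [Fo, BL, S1].

Let $Q$ be a finite quiver with Euler form $\langle\,,\rangle$, and let $A=kQ$. Let $T$ be a representation of dimension vector $t$ that is *rigid*, that is, $\mathrm{Ext}^1_A(T,T)=0$. A module over the one-point extension $A[T]$ is a triple $(V,M,f)$, with $V$ a vector space, $M$ an $A$-module and $f:T\otimes V\to M$ an $A$-linear map. Its dimension vector is $(s,d)=(\dim V,\underline{\dim}\,M)$. It is *full* if $f$ is surjective.

### Previous results

Dönmez and Reineke [DR] use the slope $\dim V/(\dim V+\dim M)$, for which semistable modules with $s>0$ are full. They prove that the stable moduli space, if nonempty, is smooth and irreducible of dimension
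$$1-s^2+s\langle t,d\rangle-\langle d,d\rangle .$$
They also give recursions for non-emptiness and for Poincaré polynomials, and identify two examples with projective spaces. Point counts for one-point extensions had been studied by Fei [Fe].

The birational type was known in two boundary cases.

* For $s=0$, Schofield [S1] proved that a moduli space of stable quiver representations is birational to $C(h,p)$, where $h$ is the divisibility of $d$ and $p=1-\langle d/h,d/h\rangle$.
* For $s=1$, the spaces of [DR] are the quiver Grassmannians of $T$. Franzen [Fr] proved that they are rational.

For other algebras with relations, Schofield [S2] treated the left general components for certain algebras with three vertices, including the Beilinson algebra of $\mathbb P^2$. There are also results for classes of tame algebras, such as [Ch, CC, Bo]. I know of no birational classification that covers the spaces of [DR], or that applies to arbitrary finite-dimensional algebras.

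### New results

Fix any $(s,d)\neq0$ and any stability condition $\theta$ in the sense of King [Ki]. In the moduli space of $\theta$-stable $A[T]$-modules of dimension vector $(s,d)$, let $\mathcal M_\gamma$ be the locally closed subvariety where $\underline{\dim}\,\mathrm{im}f=\gamma$. Put
$$q=s^2-s\langle t,\gamma\rangle+\langle\gamma,\gamma\rangle+\langle d-\gamma,d\rangle,\qquad h=\gcd(s,d,\gamma),\qquad p=1-q/h^2\in\mathbb Z .$$

**Theorem A.** *If $\mathcal M_\gamma$ is nonempty, then it is smooth and irreducible of dimension $1-q$, and it is birational to $C(h,p)$. Some dense open subset carries a universal family if and only if $h=1$.*

Every irreducible component of the stable moduli space is the closure of some $\mathcal M_\gamma$. So **every component is rational when $(s,d)$ is indivisible**. Over $\mathbb C$, the stratum $\mathcal M_\gamma$ is rational whenever $h\le4$.

The stable moduli spaces of [DR] are the case $\gamma=d$, with $h=\gcd(s,d)$. The theorems of Schofield and Franzen are the cases $s=0$ and $(s,\gamma)=(1,d)$; neither is used in our proof.

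Now let $\Lambda$ be any basic finite-dimensional algebra. For projective modules $P_1,P_0$, consider the modules isomorphic to the cokernel of a map $P_1\to P_0$ of maximal rank. Their closure is an irreducible component $Z$ of a module variety $\mathrm{Rep}_\alpha(\Lambda)$ (Proposition 6.1). We call such components *τ-regular*. By Plamondon [Pl], they are exactly the strongly reduced, or generically τ-reduced, components. They include every component containing a module of projective dimension at most one.

The *$g$-vector* $g(M)\in K_0(\mathrm{proj}\,\Lambda)$ is the class $[P_0]-[P_1]$ of a minimal projective presentation of $M$.

**Theorem B.** *Let $Z\subset\mathrm{Rep}_\alpha(\Lambda)$ be τ-regular. Let $M^{(1)},\dots,M^{(u)}$ be the indecomposable summands of a general module in $Z$, and let $h_\nu$ be the divisibility of $g(M^{(\nu)})$. Then $h_\nu$ divides $\underline{\dim}\,M^{(\nu)}$, and for some $c\ge0$,*
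$$k(Z)^{\mathrm{GL}_\alpha}\cong k(\mathbb A^c\times C_{h_1}\times\dots\times C_{h_u}).$$
*In particular, if $Z$ contains a $\theta$-stable module, the corresponding component of the moduli space is birational to $\mathbb A^c\times C_{h_1}$. It is rational if $\alpha$ is indivisible.*

Both theorems rest on a result about bimodule problems. Let $E$ be a finite-dimensional algebra with simple modules $S_1,\dots,S_n$, and let $N$ be a finite-dimensional $E$-bimodule on which $k$ acts centrally. The group $G=E^\times$ acts on $N$ by conjugation.

For $x\in N$, put $E_x=\{a\in E:ax=xa\}$ and decompose $1=e_1+\dots+e_u$ into primitive orthogonal idempotents of $E_x$. Write the *rank vector* of $e_\nu$ as
$$(\dim e_\nu S_j)_{j=1}^n=h_\nu\beta_\nu,\qquad \beta_\nu\in\mathbb N^n\text{ indivisible}.$$

**Theorem C.** *The multiset of rank vectors is constant on a dense open subset of $N$. For this multiset:*

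**(a)** *The distinct vectors among the $\beta_\nu$ are part of a $\mathbb Z$-basis of $\mathbb Z^n$. If $\beta_\nu=\beta_\mu$ with $\nu\ne\mu$, then $h_\nu=h_\mu=1$.*

**(b)** *$k(N)^G\cong k(\mathbb A^c\times C_{h_1}\times\dots\times C_{h_u})$ for some $c\geq 0$.*

**Corollary D.** *In the Derksen–Fei canonical decomposition [DF] of any element of $K_0(\mathrm{proj}\,\Lambda)$, the distinct summands are linearly independent. After division by their divisibilities, they are part of a $\mathbb Z$-basis.*

For context on Corollary D, see the conjecture on the size of component clusters in [CLS], and [AI].

### Method

We add the composition factors of a bimodule one at a time. The basic operations are generic forms of regularization and edge reduction from the reduction algorithm of Kleiner–Roiter and Drozd; see [CB]. The idea of comparing equivariant bundles of equal weight at the generic point comes from [S1, KS], and its formulation with gerbes from [Ho].

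The new ingredient is that products of just three kinds of building block are stable under all these operations, up to nilpotent radicals. This is Theorem 4.1. We prove nothing new about the varieties $C_h$ themselves.

## 2. Linear stacks

In Sections 2–4, a *stack* is a smooth irreducible algebraic stack of finite type over $k$ with affine diagonal.

We work birationally. Bundles, sections and morphisms need only be defined on dense open substacks, and we shrink these freely. In particular, any map of vector bundles may be assumed to have constant rank. We write $\mathcal X\sim\mathcal Y$ if the two stacks have isomorphic dense open substacks. The field of rational functions is $k(\mathcal X)$, so that $k([X/G])=k(X)^G$.

A morphism $\phi:\mathcal X\to\mathcal Y$ is a *gerbe* if objects of $\mathcal Y$, and isomorphisms $\phi(x)\to\phi(x')$, lift fppf-locally. We use the following standard facts; see [St, Tags 06QB and 06RC] for (G1) and (G3), while (G2) is descent.

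* **(G1)** Gerbes are stable under composition and base change, and induce bijections on open substacks. A gerbe with trivial relative inertia is an isomorphism.
* **(G2)** For a gerbe, $\phi^*$ is an equivalence from vector bundles on $\mathcal Y$ to those vector bundles on $\mathcal X$ on which the relative inertia acts trivially. In particular $k(\mathcal X)=k(\mathcal Y)$.
* **(G3)** A dense open substack of $\mathcal X$ is a gerbe over a variety. Hence, birationally, vector bundles with trivial inertia action are the same as finite-dimensional $k(\mathcal X)$-vector spaces.

**Linear stacks.** A *linear stack* is a stack $\mathcal X$ with a vector bundle $\mathcal E=\mathcal E_{\mathcal X}$ of unital associative algebras and an isomorphism of its inertia group with $\mathcal E^\times$. Thus $\mathrm{Aut}(x)=\mathcal E_x^\times$, functorially in families $x$. A *morphism of linear stacks* is a dominant morphism $\phi:\mathcal X\to\mathcal Y$ whose action on automorphisms is induced by an algebra homomorphism $\mathcal E_{\mathcal X}\to\phi^*\mathcal E_{\mathcal Y}$. Products of linear stacks are linear.

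A *module bundle* is a vector bundle with a left $\mathcal E$-module structure such that the natural action of $g\in\mathrm{Aut}(x)$ on the fibre is $w\mapsto gw$. A *bimodule bundle* is a vector bundle with an $\mathcal E$-bimodule structure, central over $\mathcal O$, such that this action is $w\mapsto gwg^{-1}$. Birationally, both form abelian categories of finite length.

A section of a bimodule bundle over $\mathcal X$ is central. Indeed, it is invariant under the units of each $\mathcal E_x$, and the units span $\mathcal E_x$.

Let $K(\mathcal X)$ be the Grothendieck group of module bundles. Let $\mathrm{ind}(\mathcal X)$ be the gcd of their ranks.

**Affine bimodule bundles.** Let $\pi:\mathcal P\to\mathcal P'$ be a surjection of bimodule bundles, and let $z$ be a section of $\mathcal P'$. We call $\mathcal A=\pi^{-1}(z)\to\mathcal X$ an *affine bimodule bundle* with *direction* $\mathcal N=\ker\pi$. After shrinking, it is a linear stack with
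$$\mathcal E_{(x,a)}=\{e\in\mathcal E_x:ea=ae\}.$$
When $\mathcal P'=0$, it is the total space $\mathrm{Tot}(\mathcal N)$.

**Reductions.** A morphism of linear stacks $\phi:\mathcal X\to\mathcal Y$ is a *reduction* if, after shrinking, it is a gerbe and $\mathcal E_{\mathcal X}\to\phi^*\mathcal E_{\mathcal Y}$ is surjective with nilpotent kernel $\mathcal J$. Its relative inertia is $1+\mathcal J$. Composites and products of reductions are reductions.

**Lemma 2.1.** *Let $\phi:\mathcal X\to\mathcal Y$ be a reduction.*

1. *Simple module bundles and simple bimodule bundles on $\mathcal X$ are annihilated by $\mathcal J$. They are exactly the pullbacks of the simple ones on $\mathcal Y$. In particular $\phi^*:K(\mathcal Y)\to K(\mathcal X)$ is an isomorphism.*
2. *For a bimodule bundle $\mathcal N$ on $\mathcal Y$, the map $\mathrm{Tot}(\phi^*\mathcal N)\to\mathrm{Tot}(\mathcal N)$ is a reduction.*

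*Proof.* (1) A nilpotent ideal annihilates every simple object, on both sides in the bimodule case. If $\mathcal J$ annihilates an object, then $1+\mathcal J$ acts trivially on it. By (G2), the bundle descends, together with its multiplication maps and its subobjects.

(2) The map is a base change of $\phi$. The algebra at $(x,n)$ is the preimage in $\mathcal E_x$ of the algebra at $(\phi(x),n)$. ∎

## 3. Standard stacks

For $m\ge1$ we define three linear stacks, called *blocks* of size $m$.

* $\mathcal B_0(m)=B\mathrm{GL}_m$ classifies $m$-dimensional vector spaces $V$. Its algebra is $\mathrm{End}(V)$.
* $\mathcal B_1(m)$ classifies pairs $(V,X)$, where $X\in\mathrm{End}(V)$ has distinct eigenvalues. Its algebra is $k[X]\cong k^m$.
* $\mathcal B_2(m)$ classifies triples $(V,X,\bar Y)$, where $(V,X)$ is as above and $\bar Y\in\mathrm{End}(V)/k[X]$ has all off-diagonal entries nonzero in an eigenbasis of $X$. Its algebra is $k$.

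Thus $\mathcal B_1(m)$ is open in the total space of the bimodule bundle $\mathrm{End}(V)$ over $\mathcal B_0(m)$. Likewise $\mathcal B_2(m)$ is open in the total space of $\mathrm{End}(V)/k[X]$ over $\mathcal B_1(m)$.

We have $k(\mathcal B_0(m))=k$. The field $k(\mathcal B_1(m))$ is purely transcendental, generated by the coefficients of the characteristic polynomial. The stack $\mathcal B_2(m)$ has dimension $m^2-m$, and its function field has transcendence degree $m^2-m+1$. Also $\mathcal B_1(1)=\mathcal B_2(1)=\mathbb A^1\times B\mathbb G_m$.

On $\mathcal B_1(m)$ there is a decomposition of bimodule bundles
$$\mathrm{End}(V)=k[X]\oplus[X,\mathrm{End}(V)],$$
and $k[X]$ has the basis $1,X,\dots,X^{m-1}$. On $\mathcal B_2(m)$, the bundle $\mathrm{End}(V)$ is birationally trivial by (G3). Hence
$$[\mathrm{Mat}_m^p/\mathrm{GL}_m]\sim\mathcal B_2(m)\times\mathbb A^{m+(p-2)m^2}\qquad(p\ge2).\tag{1}$$

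A *standard stack* is a product
$$\mathcal Y=\mathbb A^c\times\prod_{i=1}^r\mathcal B_{\kappa_i}(m_i),\qquad\kappa_i\in\{0,1,2\}.\tag{2}$$
Its algebra is the product $\prod_i\mathcal E_i$ of the algebras of the blocks, and has semisimple fibres. Its *size* is $\sum m_i$. We write $\mathcal V_i$ for the tautological bundle of the $i$-th block. We allow $r=0$, with the zero algebra.

A *normal form* of a linear stack is a reduction to a standard stack.

**Lemma 3.1.** *Let $H=\mathrm{GL}_a\times\mathrm{GL}_b$ act linearly on a vector space $W$, with its centre acting trivially. Let $\mathcal F$ be an $H$-equivariant coherent sheaf on $W$ on which a central element $(\lambda,\mu)$ acts by $\lambda\mu^{-1}$. Then $ab$ divides the generic rank of $\mathcal F$.*

*Proof.* The generic rank equals $\sum_l(-1)^l\dim\mathrm{Tor}_l(\mathcal F,k_0)$, where $k_0$ is the residue field at the origin. By the Koszul complex, each Tor space is an $H$-representation with central character $\lambda\mu^{-1}$. Its weights $(v,w)\in\mathbb Z^a\times\mathbb Z^b$ therefore satisfy $\sum v_i=1$ and $\sum w_j=-1$.

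The group $\mathbb Z/a\times\mathbb Z/b$ of cyclic shifts acts freely on such weights, because the order of a shift fixing a vector divides the sum of its coordinates. This group preserves weight multiplicities. So each Tor space has dimension divisible by $ab$. ∎

**Lemma 3.2.** *On the standard stack (2), the simple module bundles are $\mathcal V_1,\dots,\mathcal V_r$. In particular $\mathrm{ind}(\mathcal Y)=\gcd(m_1,\dots,m_r)$. Every simple bimodule bundle is isomorphic to one of the following:*

* (i) *$\mathrm{End}(\mathcal V_i)$, with $\kappa_i=0$;*
* (ii) *$\mathrm{End}(\mathcal V_i)/\mathcal E_i$, with $\kappa_i=1$;*
* (iii) *$\mathcal E_i$, with $\kappa_i\in\{1,2\}$;*
* (iv) *$\mathrm{Hom}(\mathcal V_j,\mathcal V_i)$, with $i\ne j$.*

*Proof.* Put $W=\mathbb A^c\times\prod_l\mathrm{Mat}_{m_l}^{\kappa_l}$ and $H=\prod_l\mathrm{GL}_{m_l}$. For a dense invariant open set $W^\circ\subset W$, there is an evident surjection $[W^\circ/H]\to\mathcal Y$.

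Let $i\neq j$. A subobject of $\mathrm{Hom}(\mathcal V_j,\mathcal V_i)$ pulls back to an equivariant subbundle of $\mathcal O\otimes\mathrm{Hom}(k^{m_j},k^{m_i})$ on a dense open subset of $W$. The sections of this trivial bundle that lie generically in the subbundle form an equivariant coherent sheaf on all of $W$. By Lemma 3.1, its rank is divisible by $m_im_j$. Hence $\mathrm{Hom}(\mathcal V_j,\mathcal V_i)$ is simple. The same argument with $b=1$ shows that $\mathcal V_i$ is a simple module bundle.

Let $\mathcal N$ be a simple bimodule bundle, and let $\epsilon_i$ be the unit of $\mathcal E_i$. Then $\mathcal N=\epsilon_i\mathcal N\epsilon_j$ for some $i,j$, possibly equal. In each fibre, the semisimple algebra $\mathcal E_i\otimes\mathcal E_j^{\mathrm{op}}$ acts faithfully on $\mathrm{Hom}(\mathcal V_j,\mathcal V_i)$. So the bundle of bimodule maps $\mathrm{Hom}(\mathcal V_j,\mathcal V_i)\to\mathcal N$ has positive rank. Inertia acts trivially on it, so it has a nonzero section by (G3). Thus $\mathcal N$ is a quotient of $\mathrm{Hom}(\mathcal V_j,\mathcal V_i)$.

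In the same way, a simple module bundle is a quotient of some $\mathcal V_i$. This proves the first assertion and settles the case $i\neq j$.

Suppose $i=j$. If $\kappa_i=0$, then $\mathrm{End}(\mathcal V_i)$ is simple in each fibre, and we get (i). If $\kappa_i=2$, then inertia acts trivially on $\mathcal N$. By (G3) and simplicity, $\mathcal N\cong\mathcal O=\mathcal E_i$.

Finally let $\kappa_i=1$. Pull a subobject of $\mathrm{End}(\mathcal V_i)$ back to the linear subspace of $W$ where the $i$-th matrix is diagonal. This subspace meets every orbit in $W^\circ$. Each fibre of the subobject is a bimodule over the diagonal matrices, so it is spanned by a set of matrix units. This set is constant by irreducibility, and stable under permutation matrices by equivariance.

The symmetric group is transitive on the diagonal positions and on the off-diagonal positions. So the only possible proper nonzero subobjects are the complementary summands $k[X]$ and $[X,\mathrm{End}(V)]$. This gives (ii) or (iii). ∎

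**Lemma 3.3.** *If $\psi:\mathcal X\to\mathcal X'$ is a reduction and $\mathcal X$ has a normal form, then so does $\mathcal X'$.*

*Proof.* Let $\phi:\mathcal X\to\mathcal Y$ be a normal form, and let $\mathcal J'$ be the nilpotent kernel of $\psi$. Its image in $\phi^*\mathcal E_{\mathcal Y}$ is a nilpotent ideal, hence zero. So $1+\mathcal J'$ acts trivially on each $\phi^*\mathcal V_i$.

By (G2), these bundles descend to $\mathcal X'$. So do the sections $X_i,\bar Y_i$, the $c$ coordinate functions, and the homomorphism of algebras. They define a morphism of linear stacks $\phi':\mathcal X'\to\mathcal Y$ with $\phi'\psi\cong\phi$.

Objects and isomorphisms lift locally along $\phi'$: lift them to $\mathcal X$ and apply $\psi$. The map on algebras is surjective with nilpotent kernel because this holds for $\phi$. ∎

## 4. The reduction theorem

**Theorem 4.1.** *Suppose that $\mathcal X$ has a normal form of size at most $n$, and let $\mathcal A\to\mathcal X$ be an affine bimodule bundle. Then $\mathcal A$ has a normal form of size at most $n$, and the pullback $K(\mathcal X)\to K(\mathcal A)$ is surjective. In particular $\mathrm{ind}(\mathcal A)=\mathrm{ind}(\mathcal X)$.*

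*Proof.* Write $\mathcal A=\pi^{-1}(z)\subset\mathcal P$, with direction $\mathcal N$. Let $\phi:\mathcal X\to\mathcal Y$ be the normal form, with kernel $\mathcal J$. We use induction on $n$ and, for fixed $n$, induction on the rank of $\mathcal N$. There is nothing to prove if $\mathcal N=0$, which covers $n=0$.

**Step 1: reduction to a simple direction.** Suppose $0\ne\mathcal N'\subsetneq\mathcal N$ is a subobject. The preimage $\mathcal A''$ of $z$ in $\mathcal P/\mathcal N'$ is an affine bimodule bundle over $\mathcal X$, with direction $\mathcal N/\mathcal N'$.

Over $\mathcal A''$, the pullback of $\mathcal P/\mathcal N'$ has a tautological section, whose preimage in the pullback of $\mathcal P$ is $\mathcal A$. So $\mathcal A\to\mathcal A''$ is an affine bimodule bundle whose direction is the pullback of $\mathcal N'$. It gives the same linear structure on $\mathcal A$. Two applications of the inner induction finish this case.

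We may therefore assume that $\mathcal N$ is simple. Then $\mathcal J\mathcal N=\mathcal N\mathcal J=0$.

For a local point $a$ of $\mathcal A$, put $\delta_a(e)=ea-ae$. Since $z$ is central, $\delta_a$ is a derivation from $\mathcal E$ to $\mathcal N$. Since $\mathcal J$ annihilates $\mathcal N$, the restriction of $\delta_a$ to $\mathcal J$ is independent of $a$, and the Leibniz rule shows that it is a bimodule map. We obtain a morphism of bimodule bundles on $\mathcal X$,
$$\partial:\mathcal J\to\mathcal N .$$
It is either surjective or zero. For $j\in\mathcal J$,
$$(1+j)\,a\,(1+j)^{-1}=a+\partial(j)(1+j)^{-1}=a+\partial(j).\tag{3}$$

**Step 2: $\partial$ is surjective.** We claim that $\mathcal A\to\mathcal Y$ is a reduction.

Objects lift locally, first to $\mathcal X$ and then to $\mathcal A$. Given objects $(x,a)$ and $(x',a')$, an isomorphism $\phi(x)\to\phi(x')$ lifts locally to $x\to x'$. By (3), we can correct the lift locally by an element of $1+\mathcal J$ so that it sends $a$ to $a'$. Hence $\mathcal A\to\mathcal Y$ is a gerbe.

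For $e\in\mathcal E_x$, choose $j\in\mathcal J_x$ with $\partial(j)=\delta_a(e)$. Then $e-j\in\mathcal E_{(x,a)}$. So $\mathcal E_{(x,a)}\to\mathcal E_x/\mathcal J_x$ is surjective. Its kernel lies in $\mathcal J_x$ and is nilpotent.

This proves the claim. By Lemma 2.1, the composite $K(\mathcal Y)\to K(\mathcal X)\to K(\mathcal A)$ is bijective, which finishes this case.

**Step 3: $\partial=0$.** Let $(x,a)$ be a $k$-point. The derivation $\delta_a$ factors through $\mathcal E_x/\mathcal J_x$, a product of matrix algebras. It is therefore inner: $\delta_a(e)=ew-we$ for some $w\in\mathcal N_x$. So $a-w$ is a central element of $\mathcal P_x$ lying over $z$.

After shrinking, the central elements of $\mathcal P$ and of $\mathcal P'$ form subbundles with trivial inertia action. We have just shown that $z$ lies in the image of the first in the second. By (G3), $z$ lifts to a central section of $\mathcal P$. Translation by this section identifies $\mathcal A$ with $\mathrm{Tot}(\mathcal N)$ as linear stacks over $\mathcal X$.

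By Lemma 2.1, we may now assume that $\mathcal X=\mathcal Y$ is the standard stack (2), and that $\mathcal A=\mathrm{Tot}(\mathcal N)$ with $\mathcal N$ as in Lemma 3.2.

In cases (i) and (ii), passing to $\mathcal A$ increases $\kappa_i$ by one. In case (iii), $\mathcal N$ has a basis of central sections, so passing to $\mathcal A$ only increases $c$. In these three cases $\mathcal A$ is birationally standard of the same size, with the same tautological bundles. The theorem follows.

**Step 4: case (iv).** Here $\mathcal N=\mathrm{Hom}(\mathcal V_j,\mathcal V_i)$ with $i\neq j$. We change the order of construction, and choose the map $V_j\to V_i$ before the matrices in the blocks.

By the definition of the blocks, there is a tower
$$\mathcal Y=\mathcal Y_\ell\to\dots\to\mathcal Y_0=\mathbb A^c\times\prod_l\mathcal B_0(m_l)$$
in which each step is open in the total space of a bimodule bundle. Let $\mathcal A_b$ be the total space of $\mathrm{Hom}(\mathcal V_j,\mathcal V_i)$ over $\mathcal Y_b$. Then $\mathcal A_\ell=\mathcal A$, and
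$$\mathcal A_{b+1}=\mathcal A_b\times_{\mathcal Y_b}\mathcal Y_{b+1}$$
is open in the total space of a bimodule bundle over $\mathcal A_b$. Both descriptions give the same algebra, namely the common centralizer of all the data.

Suppose $m_j\le m_i$. On a dense open substack of $\mathcal A_0$, the map $\varphi:V_j\to V_i$ is injective. Replacing $(V_j,V_i,\varphi)$ by $(V_j,\mathrm{coker}\,\varphi)$ is a reduction: it is induced by the projection of a block triangular matrix algebra onto its diagonal blocks. If $m_j>m_i$, use instead $(\ker\varphi,V_i)$ on the locus where $\varphi$ is surjective. Omit a block of size zero if one occurs.

In either case, $\mathcal A_0$ has a normal form of size
$$\sum_l m_l-\min(m_i,m_j)<n .$$
The new tautological bundle has class $\pm([\mathcal V_i]-[\mathcal V_j])$. So $K(\mathcal Y_0)\to K(\mathcal A_0)$ is surjective.

The outer induction now applies successively to each $\mathcal A_{b+1}\to\mathcal A_b$. It shows that $\mathcal A$ has a normal form of size less than $n$, and that $K(\mathcal Y_0)\to K(\mathcal A)$ is surjective. This last map factors through $K(\mathcal Y)$, which completes the proof. ∎

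## 5. Proof of Theorem C

The stack $BG$ is linear with algebra $E$, and its module bundles are the $E$-modules. The projection $E\to E/\mathrm{rad}\,E$ gives a normal form $BG\to\prod_j\mathcal B_0(\dim S_j)$. The stack $[N/G]$ is the total space of a bimodule bundle over $BG$.

By Theorem 4.1, there is a normal form $\phi:[N/G]\to\mathcal Y$, with $\mathcal Y$ as in (2), and a surjection
$$\mathbb Z^n=K(BG)\longrightarrow K([N/G])=\mathbb Z^r,\qquad[S_j]\longmapsto\sum_i b_{ij}[\phi^*\mathcal V_i].$$
The rows $b_i=(b_{ij})_j$ are therefore part of a basis of $\mathbb Z^n$. Moreover,
$$\mathrm{ind}([N/G])=\gcd(\dim S_1,\dots,\dim S_n).\tag{4}$$

**Proof of (a).** For general $x$, the algebra $E_x/\mathrm{rad}\,E_x$ is the product of the algebras of the blocks. A primitive decomposition of $1$ in $E_x$ maps to a primitive decomposition in this product.

* A block with $\kappa_i\le1$ contributes $m_i$ idempotents, each of rank one on $V_i$. Each has rank vector $b_i$.
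* A block with $\kappa_i=2$ contributes one idempotent, of rank $m_i$ on $V_i$. It has rank vector $m_ib_i$.

This proves the constancy of the rank vectors and part (a). ∎

The proof also shows that the numbers $h_\nu\ge2$ are exactly the sizes $m_i\geq2$ of the blocks with $\kappa_i=2$. Each $e_\nu$ has rank $0$ or $h_\nu$ on each $V_i$. By passing to composition factors, we obtain
$$h_\nu\mid\dim e_\nu\mathcal W_x\quad\text{for every module bundle }\mathcal W\text{ and general }x.\tag{5}$$

For (b), we must show that the affine factor of $\mathcal Y$ is large enough to apply (1). For $x,y\in N$, define
$$\Phi_{x,y}:E\to N,\qquad a\mapsto xa-ay .$$
The stabilizer of $x$ is $E_x^\times$, so $\dim\mathrm{coker}\,\Phi_{x,x}$ is the codimension of the orbit of $x$.

**Lemma 5.1.** *Suppose that $E_x$ is local for general $x$, and that $h=\gcd_j(\dim S_j)\ge2$. Then $\dim\mathrm{coker}\,\Phi_{x,x}\ge h^2+1$ for every $x\in N$.*

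*Proof.* The cokernel of $\Phi$ is a coherent sheaf on $N\times N$. It is $G\times G$-equivariant, with $(g,g')$ acting on the source and target of $\Phi$ by $w\mapsto gwg'^{-1}$. Let $\rho$ be its generic rank. By the Wedderburn–Malcev theorem, $E$ contains $\mathrm{Mat}_h(k)$ as a unital subalgebra. Lemma 3.1, applied to $\mathrm{GL}_h\times\mathrm{GL}_h$, gives $h^2\mid\rho$.

Suppose $\rho=0$. For general $(x,y)$, both $\Phi_{x,y}$ and $\Phi_{y,x}$ are then surjective. So the map
$$\mathrm{GL}_2(E)\times N\times N\to\mathrm{Mat}_2(N),\qquad(g,x,y)\mapsto g\,\mathrm{diag}(x,y)\,g^{-1}$$
has surjective differential at $(1,x,y)$, and is dominant. A general element of the $\mathrm{Mat}_2(E)$-bimodule $\mathrm{Mat}_2(N)$ thus has two primitive orthogonal idempotents with the same rank vector $(\dim S_j)_j$. This vector is divisible by $h$, contradicting (a). Hence $\rho\ge h^2$.

By semicontinuity, $\dim\mathrm{coker}\,\Phi_{x,x}\ge\rho$. Suppose equality holds. Then $\Phi$ has constant rank near $(x,x)$, so $1\in\ker\Phi_{x,x}$ extends to a local section of $\ker\Phi$. This section is invertible near $(x,x)$. Hence every $y$ near $x$ is conjugate to $x$. The orbit of $x$ is then open, which gives $\rho=0$, a contradiction. ∎

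**Proof of (b).** Let $U\subset N$ be the dense open set on which the rank vectors are as in (a), and take a general $x\in U$. Write $x=\sum x_\nu$ with $x_\nu\in e_\nu Ne_\nu$.

The set of $y\in e_\nu Ne_\nu$ with $x-x_\nu+y\in U$ is open and nonempty. For such $y$, the $u$ idempotents $e_1,\dots,e_u$ commute with $x-x_\nu+y$. They remain primitive, because a primitive decomposition has exactly $u$ terms at every point of $U$. So a general element of the $e_\nu Ee_\nu$-bimodule $e_\nu Ne_\nu$ has a local centralizer. The simple $e_\nu Ee_\nu$-modules are the nonzero spaces $e_\nu S_j$. Thus Lemma 5.1 applies to this bimodule whenever $h_\nu\ge2$.

The map $\Phi_{x,x}$ sends $e_\nu Ee_\mu$ into $e_\nu Ne_\mu$. Rosenlicht's theorem and Lemma 5.1 therefore give
$$\mathrm{trdeg}\,k(N)^G=\dim\mathrm{coker}\,\Phi_{x,x}\ \ge\sum_{h_\nu\ge2}(h_\nu^2+1).$$
On the other hand, for some $c'\geq0$,
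$$k(N)^G=k(\mathcal Y)\cong k\Big(\mathbb A^{c'}\times\prod_{h_\nu\ge2}\mathcal B_2(h_\nu)\Big).$$
This field has transcendence degree $c'+\sum_{h_\nu\ge2}(h_\nu^2-h_\nu+1)$. Hence $c'\ge\sum_{h_\nu\ge2}h_\nu$. Now (b) follows from (1) with $p=2$. ∎

## 6. General presentations

Let $\mathfrak M_\alpha=[\mathrm{Rep}_\alpha(\Lambda)/\mathrm{GL}_\alpha]$ be the stack of $\Lambda$-modules, where $\mathrm{Rep}_\alpha(\Lambda)$ has its natural scheme structure. For projective modules $P_1,P_0$, put
$$E=\mathrm{End}(P_0)\times\mathrm{End}(P_1),\qquad N=\mathrm{Hom}(P_1,P_0),\qquad G=E^\times.\tag{6}$$
The bimodule structure is $(a_0,a_1)f(b_0,b_1)=a_0fb_1$.

Here $E_f$ is the endomorphism algebra of the complex $f$. The rank vector of an idempotent $e$ lists the multiplicities of the indecomposable projectives in $eP_0$ and in $eP_1$.

**Proof of Corollary D.** Write the given class as $[P_0]-[P_1]$, where $P_0$ and $P_1$ have no common summand. By definition, its canonical decomposition lists the classes of the indecomposable summands of a general $f\in N$. These are the rank vectors, up to fixed sign changes and the insertion of zero coordinates. Apply Theorem C(a). ∎

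Let $U\subset N$ be the open set of maps of maximal rank. Their cokernels have a fixed dimension vector $\alpha$. The next statement is a stack version of the correspondence between presentations and modules in [DF, Pl].

**Proposition 6.1.** *The image of $\mathrm{coker}:[U/G]\to\mathfrak M_\alpha$ is a smooth irreducible open substack $\mathfrak U(P_1,P_0)$, over which $[U/G]$ is a gerbe.*

*Without changing $\mathfrak U(P_1,P_0)$ birationally, one can choose $P_1,P_0$ so that a general $f$ is a minimal presentation. Then $P_1$ and $P_0$ have no common summand, and $\mathrm{coker}$ is a reduction, the algebra at a module $M$ being $\mathrm{End}_\Lambda(M)$.*

*The dual statements hold for kernels of maps between injective modules.*

*Proof.* Let $M$ be a family of modules over a scheme $S$. The fibre product $U\times_{\mathfrak M_\alpha}S$ parametrizes presentations of $M$ with terms $P_1,P_0$. To give one, choose a surjection $\pi$ in the vector bundle $\mathrm{Hom}_\Lambda(P_0,M)$, and then a surjection in the vector bundle $\mathrm{Hom}_\Lambda(P_1,\ker\pi)$. Thus $U\to\mathfrak M_\alpha$ is smooth. Its image is open, smooth and irreducible, and objects of the image lift locally.

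To lift isomorphisms, consider two surjections $\pi,\pi':P\otimes\mathcal O_S\to M$, with $P$ projective. We claim that locally $\pi'g=\pi$ for an automorphism $g$. Over a field, this follows from uniqueness of projective covers and the Krull–Schmidt theorem. In general, the endomorphisms $g$ with $\pi'g=\pi$ form a torsor under the vector bundle $\mathrm{Hom}_\Lambda(P,\ker\pi')$. So an invertible solution at a point extends to a neighbourhood.

Apply the claim first to $P_0$ and then to $P_1$. It follows that isomorphisms of cokernels lift locally to isomorphisms of presentations. This proves the gerbe property.

The terms $P_1',P_0'$ of a minimal presentation are constant on a dense open substack of $\mathfrak U(P_1,P_0)$. Indeed, they are determined by the dimensions of $\mathrm{Hom}$ and $\mathrm{Ext}^1$ into the simple modules. Any presentation is the direct sum of a minimal one and complexes of the forms $P\xrightarrow{1}P$ and $P''\to0$. If the presentation has maximal rank, so does its minimal part. We may therefore replace $(P_1,P_0)$ by $(P_1',P_0')$.

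A general map is now minimal, so its image lies in $\mathrm{rad}\,P_0$. This excludes a common summand of $P_1$ and $P_0$. The map $E_f\to\mathrm{End}_\Lambda(\mathrm{coker}f)$ is surjective by projectivity. By minimality, every lift of the identity is invertible. So the kernel lies in $\mathrm{rad}\,E_f$ and is nilpotent.

The last assertion follows by $k$-duality. ∎

**Proof of Theorem B.** Choose $P_1,P_0$ minimally, as in Proposition 6.1. By (G2),
$$k(Z)^{\mathrm{GL}_\alpha}=k(\mathfrak U(P_1,P_0))=k(N)^G .$$
The indecomposable summands of a general $f$ are the minimal presentations of the modules $M^{(\nu)}$. Since $P_0$ and $P_1$ have no common summand, their rank vectors have the same divisibilities as the $g(M^{(\nu)})$. Theorem C(b) gives the asserted field.

The component of $\mathrm{coker}f$ at each vertex is a module bundle. So (5) shows that $h_\nu$ divides $\underline{\dim}\,M^{(\nu)}$.

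Finally, stable modules have only scalar endomorphisms. They form an open substack of $\mathfrak M_\alpha$, which is a $\mathbb G_m$-gerbe over King's stable moduli space. If $Z$ meets this substack, then $u=1$, and the corresponding component of the moduli space has function field $k(Z)^{\mathrm{GL}_\alpha}$. ∎

## 7. Proof of Theorem A

Let $\mathfrak S$ be the stack of $A[T]$-modules $(V,M,f)$ of dimension vector $(s,d)$ for which $f$ has constant rank $\gamma$. In families, this means that $\mathrm{coker}f$ is locally free of rank $d-\gamma$. Let $\mathfrak F$ be the stack of full modules $(V,L,f)$ of dimension vector $(s,\gamma)$. Both are nonempty, since $\mathcal M_\gamma$ is.

**Step 1: full modules.** We claim that $\mathfrak F$ is smooth and irreducible, that it has a normal form, and that
$$\dim\mathfrak F=-s^2+s\langle t,\gamma\rangle-\langle\gamma,\gamma\rangle,\qquad\mathrm{ind}(\mathfrak F)=\gcd(s,\gamma).\tag{7}$$
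If $s=0$, then $\mathfrak F$ is a point with the zero algebra, and the claim is trivial. Assume $s>0$.

Let $Q'$ be the full subquiver on the support of $T$. Since $T$ is rigid, its orbit in $\mathrm{Rep}_t(Q')$ is open. The trace along an oriented cycle of $Q'$ would be a nonconstant invariant function, so $Q'$ is acyclic. Full modules are modules over the finite-dimensional algebra $\Lambda=kQ'[T]$, and $\mathfrak F$ is open in the stack of $\Lambda$-modules.

Projective $kQ'$-modules are projective over $\Lambda$. Hence the simple modules at the vertices of $Q'$ have projective dimension at most one. For the extension vertex $\infty$, there is an exact sequence
$$0\to T\to P_\infty\to S_\infty\to0.\tag{8}$$
Thus $\Lambda$ has global dimension at most two. For a full module $F=(V,L,f)$,
$$\mathrm{Ext}^2_\Lambda(S_\infty,F)=\mathrm{Ext}^1_{kQ'}(T,L).$$
Since $kQ'$ is hereditary and $f$ is surjective, the right side is a quotient of $\mathrm{Ext}^1(T,T\otimes V)=0$. So $\mathrm{Ext}^2_\Lambda(-,F)$ vanishes on all simple modules. In other words, **every full module has injective dimension at most one**.

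Choose an injective resolution $0\to F\to I_0\to I_1\to0$. The dimension vectors of the indecomposable injectives form a $\mathbb Z$-basis, because the global dimension is finite. Hence the class $[I_0]-[I_1]$ is determined by $(s,\gamma)$ and has divisibility $\gcd(s,\gamma)$.

After adding identity summands, any two modules in $\mathfrak F$ have resolutions with the same terms. Surjections have maximal rank. By the dual form of Proposition 6.1, the two modules lie in a common smooth irreducible open substack. So $\mathfrak F$ is smooth and irreducible, as is also known from [DR]; compare [BS].

Its dimension is $\dim\mathrm{Ext}^1_\Lambda(F,F)-\dim\mathrm{End}_\Lambda(F)$. Since $\mathrm{Ext}^2_\Lambda(F,F)=0$, this is minus the Euler form of $\Lambda$ on $(F,F)$. By (8), that Euler form equals $s(s-\langle t,\gamma\rangle)+\langle\gamma,\gamma\rangle$.

Now take $I_0,I_1$ minimal for a general $F$. Proposition 6.1 gives a reduction to $\mathfrak F$ from the quotient stack of the bimodule $\mathrm{Hom}(I_0,I_1)$. That stack has a normal form by Section 5, so $\mathfrak F$ has one by Lemma 3.3.

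By (4) and Lemma 2.1, $\mathrm{ind}(\mathfrak F)$ is the gcd of the multiplicities of the indecomposable summands of $I_0$ and $I_1$. These two modules have no common summand, so this gcd is $\gcd(s,\gamma)$. This proves the claim.

**Step 2: arbitrary rank.** Let $\mathfrak F'$ classify a full module $(V,L,f)$ in $\mathfrak F$, together with vector spaces $M_i$ of dimension $d_i$ and injections $L_i\hookrightarrow M_i$, for $i\in Q_0$. Taking the quotients $M_i/L_i$ defines
$$\mathfrak F'\longrightarrow\mathfrak F\times\prod_iB\mathrm{GL}_{d_i-\gamma_i}.$$
This is a base change of the gerbe $BP\to B(\mathrm{GL}_\gamma\times\mathrm{GL}_{d-\gamma})$, where $P\subset\mathrm{GL}_d$ is the corresponding parabolic subgroup. On endomorphism algebras it is surjective, with square-zero kernel $\bigoplus_i\mathrm{Hom}(M_i/L_i,L_i)$. So it is a reduction.

Consequently $\mathfrak F'$ is smooth and irreducible and has a normal form. By Lemmas 2.1 and 3.2, its index is $\gcd(s,\gamma,d-\gamma)=h$. Its dimension is $\dim\mathfrak F-\sum_i(d_i-\gamma_i)d_i$.

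To obtain an object of $\mathfrak S$, we must extend each map $L_a$, for an arrow $a:i\to j$ of $Q$, to a map $M_i\to M_j$. Thus $\mathfrak S$ is the preimage of the section $(L_a)_a$ under the surjection of bimodule bundles
$$\bigoplus_{a:i\to j}\mathrm{Hom}(M_i,M_j)\longrightarrow\bigoplus_{a:i\to j}\mathrm{Hom}(L_i,M_j).$$
It is an affine bundle over all of $\mathfrak F'$, of rank $\sum_{a:i\to j}(d_i-\gamma_i)d_j$. Hence $\mathfrak S$ is smooth and irreducible, and
$$\dim\mathfrak S=\dim\mathfrak F-\langle d-\gamma,d\rangle=-q .$$
By Theorem 4.1, $\mathfrak S$ has a normal form $\mathfrak S\to\mathcal Y$, and $\mathrm{ind}(\mathfrak S)=h$.

**Step 3: the stable locus.** The $\theta$-stable locus is a nonempty open substack of $\mathfrak S$, and is a $\mathbb G_m$-gerbe over $\mathcal M_\gamma$. So $\mathcal M_\gamma$ is smooth and irreducible of dimension $1-q$.

On this locus the algebra bundle is $\mathcal O$. The normal form therefore has zero nilpotent kernel, and $\mathfrak S\sim\mathcal Y$ by (G1). Moreover, $\mathcal Y$ has exactly one block, and the algebra of this block has rank one. Its size is $\mathrm{ind}(\mathcal Y)=h$.

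If $h=1$, comparing dimensions gives $\mathfrak S\sim\mathbb A^p\times B\mathbb G_m$. So $\mathcal M_\gamma$ is birational to $\mathbb A^p$. The gerbe has a section over a dense open subset, and this section is a universal family.

If $h\ge2$, then $\mathcal Y=\mathbb A^c\times\mathcal B_2(h)$. Comparing dimensions gives
$$c+h^2-h=-q=(p-1)h^2 .$$
The left side is positive, so $p\ge2$ and $c=h+(p-2)h^2$. By (1),
$$\mathfrak S\sim[\mathrm{Mat}_h^p/\mathrm{GL}_h].$$
Passing to function fields shows that $\mathcal M_\gamma$ is birational to $C(h,p)$.

Finally, a universal family on a dense open subset trivializes the $\mathbb G_m$-gerbe there. A trivial gerbe has a module bundle of rank one, which forces $h=\mathrm{ind}(\mathfrak S)=1$. ∎

## 8. Remarks on the hypotheses

1. **All the varieties $C(h,p)$ with $p\geq2$ occur.** Let $Q$ have one vertex and no arrows, and take $T=k^{p+1}$ and $s=d=\gamma=h$, with the stability of [DR]. By Theorem A, the rationality problem for the spaces of [DR] is therefore equivalent to the classical rationality problem for matrix invariants.

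2. **Rigidity cannot be dropped from Theorem A.** For $s=1$ and arbitrary $T$, one obtains all quiver Grassmannians, and hence all projective varieties [Re].

3. **Vanishing of $\mathrm{Ext}^2(M,M)$ cannot replace τ-regularity in Theorem B.** Take the quiver with three arrows $1\to2$ and three arrows $2\to3$, and impose three general quadratic relations. For dimension vector $(1,1,1)$ and a suitable stability, the moduli space is a smooth intersection of three divisors of type $(1,1)$ in $\mathbb P^2\times\mathbb P^2$. This is a curve of genus one. The Euler form is $3-6+3=0$, and $\mathrm{End}(M)$ and $\mathrm{Ext}^1(M,M)$ are one-dimensional. So $\mathrm{Ext}^2(M,M)=0$ at every point of this non-rational curve.

## References

[AI] S. Asai, O. Iyama, *Semistable torsion classes and canonical decompositions in Grothendieck groups*, arXiv:2112.14908.

[BL] C. Bessenrodt, L. Le Bruyn, *Stable rationality of certain $\mathrm{PGL}_n$-quotients*, Invent. Math. 104 (1991).

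[Bo] G. Bobiński, *On moduli spaces for quasitilted algebras*, Algebra Number Theory 8 (2014).

[BS] M. Barot, J. Schröer, *Module varieties over canonical algebras*, J. Algebra 246 (2001).

[CB] W. Crawley-Boevey, *On tame algebras and bocses*, Proc. London Math. Soc. 56 (1988).

[CC] A. Carroll, C. Chindris, *On the invariant theory for acyclic gentle algebras*, arXiv:1210.3579.

[Ch] C. Chindris, *On the invariant theory for tame tilted algebras*, Algebra Number Theory 7 (2013).

[CLS] G. Cerulli Irelli, D. Labardini-Fragoso, J. Schröer, *Caldero–Chapoton algebras*, Trans. Amer. Math. Soc. 367 (2015).

[DF] H. Derksen, J. Fei, *General presentations of algebras*, Adv. Math. 278 (2015).

[DR] A. Dönmez, M. Reineke, *Moduli of representations of one-point extensions*, arXiv:2207.11139.

[Fe] J. Fei, *Counting using Hall algebras II. Extensions from quivers*, arXiv:1302.1835.

[Fo] E. Formanek, *The center of the ring of $3\times3$ generic matrices*, Linear Multilinear Algebra 7 (1979); *The center of the ring of $4\times4$ generic matrices*, J. Algebra 62 (1980).

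[Fr] H. Franzen, *Rationality of rigid quiver Grassmannians*, arXiv:1903.04327.

[Ho] N. Hoffmann, *Rationality and Poincaré families for vector bundles with extra structure on a curve*, Int. Math. Res. Not. (2007).

[Ki] A. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).

[KS] A. King, A. Schofield, *Rationality of moduli of vector bundles on curves*, Indag. Math. 10 (1999).

[Pl] P.-G. Plamondon, *Generic bases for cluster algebras from the cluster category*, Int. Math. Res. Not. (2013).

[Re] M. Reineke, *Every projective variety is a quiver Grassmannian*, Algebr. Represent. Theory 16 (2013).

[S1] A. Schofield, *Birational classification of moduli spaces of representations of quivers*, Indag. Math. 12 (2001); arXiv:math/9911014.

[S2] A. Schofield, *Birational classification of moduli spaces of vector bundles over $\mathbb P^2$*, Indag. Math. 12 (2001); arXiv:math/9912005.

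[St] The Stacks Project Authors, *The Stacks Project*.
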